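# A Short Proof of Robust Recovery for Randomized Joint Diagonalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randomized joint diagonalization (RJD) approximates the common eigenvectors of nearly commuting symmetric matrices by the eigenvectors of one Gaussian linear combination. He and Kressner proved that, for $d$ matrices of order $n$, RJD magnifies the input error by more than a factor $R$ with probability at most $6n^{3.5}d/(\sqrt\pi(R-1))$. We give a short, self-contained proof that needs neither eigenvalue clustering nor perturbation theory. It rests on Lagrange's identity and gives the smaller bound $n(n-1)/(R-1)$. A separate refinement lowers the exponent of $n$ to $3/2$.

## 1 Introduction

The members of a commuting family of real symmetric matrices $\mathcal A=\{A_k\in\mathbb R^{n\times n}\}_{k=1}^d$ share an orthonormal basis of eigenvectors. Computing such a basis is a central step in, for example, blind source separation [1] and the diagonalization of normal matrices [9]. In practice, only a *nearly* commuting family is available:

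$$
\tilde{\mathcal A}=\{\tilde A_k=A_k+E_k\}_{k=1}^d,\qquad E_k=E_k^T,\qquad \sum_{k=1}^d\|E_k\|_F^2\le\epsilon^2. \tag{1.1}
$$

The quality of an orthogonal matrix $Q$ is then measured by the off-diagonal error

$$
\operatorname{off}_Q(\tilde{\mathcal A}):=\Big(\sum_{k=1}^d\big\|\operatorname{offdiag}(Q^T\tilde A_kQ)\big\|_F^2\Big)^{1/2},
$$

where $\operatorname{offdiag}$ replaces the diagonal of a matrix by zeros.

Randomized joint diagonalization (RJD) returns an eigenvector matrix $\tilde Q$ of a random linear combination of the $\tilde A_k$. Such combinations have long been used, for instance in polynomial root finding [2]. The available error bounds are of three kinds.

- *Bounds with gap*, as in [5] and [8, Section 3.2], depend on the separation of the joint eigenvalues of $\mathcal A$.
- *Asymptotic bounds*, as in [10], also cover nonsymmetric families. They describe the error in the joint eigenvalues as $\epsilon\to0$.
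- The *bound without gap* of He and Kressner [8, Theorem 3.6] holds for every family (1.1), every $\epsilon>0$ and every $R>1$:

$$
\operatorname{Prob}\big(\operatorname{off}_{\tilde Q}(\tilde{\mathcal A})\le R\epsilon\big)\ge1-\frac6{\sqrt\pi}\,\frac{n^{3.5}d}{R-1}. \tag{1.2}
$$

Inequality (1.2) is the main result of [8]. Its proof clusters the joint eigenvalues and perturbs the invariant subspace of each cluster by means of a quadratic matrix equation. It then estimates the residuals with Sylvester operators and tunes the clustering threshold. We know of no other proof. The survey [6, Section 14.5] refers to this analysis, and so does [9], where improving the factor $n^{3.5}$ is posed as an open question.

In this paper, we derive a stronger form of (1.2), Theorem 3, from two elementary lemmas. The squared off-diagonal error of a symmetric matrix is a weighted sum of its squared eigenvalue differences. The weights are nonnegative, and they are the same for the matrices $A_k$ and for all their linear combinations. The error of the family can therefore be compared, term by term, with the error of the combination that RJD diagonalizes. The weights never have to be estimated, so the sensitivity of eigenvectors plays no role.

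The ingredients have precedents. Lemma 1 is Lagrange's identity applied to each column of a matrix. For a simple spectrum, its weights form Godsil's average mixing matrix [7], and the lemma is essentially the Gram matrix description of that matrix in [3]. Sums of squared eigenvalue differences with nonnegative weights are also the basis of the Hoffman–Wielandt theorem [11] and of Lipschitz estimates for matrix functions in the Frobenius norm [12]. Lemma 2 is a Gaussian variant of Dixon's estimate [4]. Controlling the projections of normalized eigenvalue differences by a union bound is taken from [8]; see also [10]. Our contribution is the observation that Lemma 1 replaces the entire deterministic part of the analysis in [8].

Section 2 recalls the algorithm. Sections 3.1 and 3.2 contain the complete proof of (1.2). Section 3.3, which that proof does not need, examines the dependence on $n$.

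### 1.1 Eigenvalue vectors and notation

Replacing $A_k,E_k,Q$ by $U^TA_kU,\ U^TE_kU,\ U^TQ$ for an orthogonal matrix $U$ changes neither $\|E_k\|_F$ nor $Q^T\tilde A_kQ$. We therefore assume throughout that

$$
A_k=\operatorname{diag}\big(\lambda_1^{(k)},\dots,\lambda_n^{(k)}\big),\qquad k=1,\dots,d.
$$

As in [8], we call $\Lambda_i=[\lambda_i^{(1)},\dots,\lambda_i^{(d)}]^T$ the *eigenvalue vectors* of $\mathcal A$. Whenever $\Lambda_i\ne\Lambda_j$, we set

$$
u_{ij}:=\frac{\Lambda_i-\Lambda_j}{\|\Lambda_i-\Lambda_j\|_2}.
$$

For matrices $F_1,\dots,F_d$ and $\mu\in\mathbb R^d$, we write $F(\mu):=\mu_1F_1+\dots+\mu_dF_d$. Thus $A(\mu)$ is diagonal with entries $\langle\mu,\Lambda_i\rangle$. For a single matrix $B$, we write $\operatorname{off}_Q(B):=\|\operatorname{offdiag}(Q^TBQ)\|_F$, which is at most $\|B\|_F$.

## 2 Basic RJD algorithm

One trial of RJD [8, Algorithm 1] consists of the following steps.

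> **Algorithm 1** (RJD)
>
> **Input:** Symmetric matrices $\tilde A_1,\dots,\tilde A_d\in\mathbb R^{n\times n}$.
>
> 1. Sample $\mu\sim\mathcal N(0,I_d)$.
> 2. Return an orthogonal matrix $\tilde Q$ for which $\tilde Q^T\tilde A(\mu)\tilde Q$ is diagonal.

The matrix $\tilde Q$ is not unique. The upper bounds below hold for all choices of $\tilde Q$ at once, on an event that depends only on $\mu$.

## 3 Analysis of RJD

### 3.1 Preliminary results

We need one algebraic identity and one tail bound.

**Lemma 1.** *Let $Q=(q_{i\ell})\in\mathbb R^{n\times n}$ be orthogonal and set $w_{ij}:=\sum_{\ell}q_{i\ell}^2q_{j\ell}^2\ge0$. Then every real matrix $D=\operatorname{diag}(x_1,\dots,x_n)$ satisfies*

$$
\operatorname{off}_Q(D)^2=\sum_{i<j}w_{ij}(x_i-x_j)^2.
$$

*Proof.* The $\ell$th column of $Q^TDQ$ has squared norm $\sum_iq_{i\ell}^2x_i^2$ and diagonal entry $\sum_iq_{i\ell}^2x_i$. Since $\sum_iq_{i\ell}^2=1$, the squares of its other entries add up to

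$$
\sum_iq_{i\ell}^2x_i^2-\Big(\sum_iq_{i\ell}^2x_i\Big)^2=\frac12\sum_{i,j}q_{i\ell}^2q_{j\ell}^2(x_i-x_j)^2.
$$

Summing over $\ell$ gives the claim. $\square$

**Lemma 2.** *Let $F_1,\dots,F_d$ be matrices of equal size with $(\sum_k\|F_k\|_F^2)^{1/2}\le\sigma$. Let $u\in\mathbb R^d$ be a unit vector and $\mu\sim\mathcal N(0,I_d)$. Then, for every $t>0$,*

$$
\operatorname{Prob}\big(\|F(\mu)\|_F>t\,|\langle\mu,u\rangle|\big)\le2\sigma/t.
$$

*Proof.* We may assume $t>2\sigma$. Write $\mu=gu+\nu$, where $g=\langle\mu,u\rangle\sim\mathcal N(0,1)$ is independent of $\nu$. Then

$$
\|F(u)\|_F^2+\mathbb E\|F(\nu)\|_F^2=\mathbb E\|F(\mu)\|_F^2\le\sigma^2,
$$

so $\|F(u)\|_F<t/2$ and $\mathbb E\|F(\nu)\|_F\le\sigma$. Because $\|F(\mu)\|_F\le t|g|/2+\|F(\nu)\|_F$, the event in question implies $|g|<2\|F(\nu)\|_F/t$. The density of $g$ is below $1/2$, so conditioning on $\nu$ bounds the probability by $2\,\mathbb E\|F(\nu)\|_F/t\le2\sigma/t$. $\square$

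### 3.2 Probabilistic bound without gap

The following theorem contains (1.2), because $m(m-1)\le n^2\le6n^{3.5}d/\sqrt\pi$.

**Theorem 3.** *Let $\mathcal A=\{A_k\in\mathbb R^{n\times n}\}_{k=1}^d$ be a commuting family of symmetric matrices, and let $m\le n$ be the number of its distinct eigenvalue vectors. Let $\tilde Q$ be the output of Algorithm 1 for a family $\tilde{\mathcal A}$ satisfying (1.1) with $\epsilon>0$. Then, for every $R>1$,*

$$
\operatorname{Prob}\Big(\Big(\sum_{k=1}^d\big\|\operatorname{offdiag}(\tilde Q^T\tilde A_k\tilde Q)\big\|_F^2\Big)^{1/2}\le R\epsilon\Big)\ge1-\frac{m(m-1)}{R-1}.
$$

*Proof.* By the triangle inequality, $\operatorname{off}_{\tilde Q}(\tilde{\mathcal A})\le\operatorname{off}_{\tilde Q}(\mathcal A)+\epsilon$. It thus suffices to bound the probability that $\operatorname{off}_{\tilde Q}(\mathcal A)$ exceeds $t:=(R-1)\epsilon$. If $m=1$, every $A_k$ is a multiple of the identity and this probability is zero. Otherwise, set

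$$
\gamma:=\min_{\Lambda_i\ne\Lambda_j}|\langle\mu,u_{ij}\rangle|,
$$

which is positive almost surely. Applying Lemma 1 with $Q=\tilde Q$, first to each $A_k$ and then to $A(\mu)$, gives

$$
\gamma^2\operatorname{off}_{\tilde Q}(\mathcal A)^2=\sum_{i<j}w_{ij}\,\gamma^2\|\Lambda_i-\Lambda_j\|_2^2\le\sum_{i<j}w_{ij}\langle\mu,\Lambda_i-\Lambda_j\rangle^2=\operatorname{off}_{\tilde Q}(A(\mu))^2.
$$

Since $\tilde Q$ diagonalizes $A(\mu)+E(\mu)$, we have $\operatorname{off}_{\tilde Q}(A(\mu))=\operatorname{off}_{\tilde Q}(E(\mu))$. Hence

$$
\operatorname{off}_{\tilde Q}(\mathcal A)\le\frac{\|E(\mu)\|_F}{\gamma}=\max_{\Lambda_i\ne\Lambda_j}\frac{\|E(\mu)\|_F}{|\langle\mu,u_{ij}\rangle|}. \tag{3.1}
$$

The maximum runs over $m(m-1)/2$ pairs of distinct eigenvalue vectors. By Lemma 2, each ratio exceeds $t$ with probability at most $2\epsilon/t=2/(R-1)$. A union bound finishes the proof. $\square$

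**Remark 4.** The same argument has three further consequences.

1. If all $E_k$ vanish, (3.1) shows that $\tilde Q$ diagonalizes $\mathcal A$ almost surely. This is the exact recovery result [8, Theorem 2.2].
2. The best of $L$ independent trials has error above $R\epsilon$ with probability at most $\big(m(m-1)/(R-1)\big)^L$.
3. Theorem 3 also holds for Hermitian matrices and unitary $\tilde Q$, the setting of [9]. One only replaces transposes by conjugate transposes and $q_{i\ell}^2$ by $|q_{i\ell}|^2$.

### 3.3 Dependence of the failure probability on $n$

In (3.1), every pair $(i,j)$ is charged with the whole perturbation $E(\mu)$. Charging it with only two rows saves a factor of order $\sqrt n$.

**Theorem 5.** *Under the assumptions of Theorem 3,*

$$
\operatorname{Prob}\big(\operatorname{off}_{\tilde Q}(\tilde{\mathcal A})\le R\epsilon\big)\ge1-\frac{3n^{3/2}}{R-1}.
$$

*Proof.* For $i<j$, let $F_k^{ij}\in\mathbb R^{2\times n}$ consist of rows $i$ and $j$ of $E_k$, and set $\sigma_{ij}:=(\sum_k\|F_k^{ij}\|_F^2)^{1/2}$. Each row belongs to $n-1$ pairs, so $\sum_{i<j}\sigma_{ij}^2\le n\epsilon^2$. By the Cauchy–Schwarz inequality, $\sum_{i<j}\sigma_{ij}\le n^{3/2}\epsilon/\sqrt2$.

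Let $\theta_\ell$ be the eigenvalue of $\tilde A(\mu)$ belonging to the $\ell$th column of $\tilde Q=(q_{i\ell})$. The entries of $E(\mu)\tilde Q$ are $r_{i\ell}=(\theta_\ell-\langle\mu,\Lambda_i\rangle)q_{i\ell}$. Since $q_{i\ell}^2+q_{j\ell}^2\le1$,

$$
\langle\mu,\Lambda_i-\Lambda_j\rangle^2q_{i\ell}^2q_{j\ell}^2=(q_{i\ell}r_{j\ell}-q_{j\ell}r_{i\ell})^2\le r_{i\ell}^2+r_{j\ell}^2.
$$

Summing over $\ell$ gives $w_{ij}\langle\mu,\Lambda_i-\Lambda_j\rangle^2\le\|F^{ij}(\mu)\|_F^2$. By Lemma 1, we have almost surely

$$
\operatorname{off}_{\tilde Q}(\mathcal A)^2\le\sum Z_{ij}^2,\qquad Z_{ij}:=\frac{\|F^{ij}(\mu)\|_F}{|\langle\mu,u_{ij}\rangle|},
$$

where sums now run over $i<j$ with $\Lambda_i\ne\Lambda_j$. For $t=(R-1)\epsilon$, Lemma 2 yields

$$
\mathbb E\min\{Z_{ij}^2,t^2\}=\int_0^t2s\operatorname{Prob}(Z_{ij}>s)\,ds\le4\sigma_{ij}t.
$$

If $\sum Z_{ij}^2>t^2$, then $\sum\min\{Z_{ij}^2,t^2\}\ge t^2$. By Markov's inequality, this has probability at most

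$$
\frac4t\sum\sigma_{ij}\le\frac{2\sqrt2\,n^{3/2}}{R-1}.
$$

The claim follows from $\operatorname{off}_{\tilde Q}(\tilde{\mathcal A})\le\operatorname{off}_{\tilde Q}(\mathcal A)+\epsilon$. $\square$

**Remark 6.** The exponent of $n$ cannot be lowered below $1$. Take $d=2$, $n=2p$ and

$$
\Lambda_a=[a,\,0]^T,\qquad\Lambda_{p+b}=[-p(b-1),\,p^2]^T,\qquad a,b=1,\dots,p.
$$

The differences $\Lambda_a-\Lambda_{p+b}$ are the vectors $[s,-p^2]^T$ with $s=1,\dots,p^2$. Let all entries of $E_1$ equal $\epsilon/n$, and let $E_2=0$.

For almost every $\mu$, the eigenvalues of $A(\mu)$ are simple. After ordering the columns of $\tilde Q$ and fixing their signs, the first-order expansion of eigenvectors [13, Chapter 2] reads

$$
q_{ii}=1+\mathcal O(\epsilon),\qquad q_{ij}=\frac{\mu_1\epsilon/n}{\langle\mu,\Lambda_j-\Lambda_i\rangle}+\mathcal O(\epsilon^2)\quad(i\ne j).
$$

With $\tau=\mu_2/\mu_1$, Lemma 1 gives

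$$
\lim_{\epsilon\to0}\frac{\operatorname{off}_{\tilde Q}(\tilde A_2)^2}{\epsilon^2}=\frac{p^2}2\sum_{s=1}^{p^2}\frac1{(s-p^2\tau)^2}.
$$

This limit exceeds $R^2$ if $0<s-p^2\tau<p/(2R)$ for some $s$. For $R\ge n$, these conditions describe disjoint subintervals of $[0,1]$ of total length $n/(4R)$. The Cauchy density of $\tau$ is at least $1/(2\pi)$ on $[0,1]$, so Fatou's lemma yields

$$
\liminf_{\epsilon\to0}\operatorname{Prob}\big(\operatorname{off}_{\tilde Q}(\tilde{\mathcal A})>R\epsilon\big)\ge\frac n{8\pi R}.
$$

## 4 Conclusion

Robust recovery for RJD follows from Lagrange's identity, a one-dimensional Gaussian estimate and a union bound. The argument treats separated, clustered and repeated eigenvalues alike, and it removes the dependence on the number $d$ of matrices. Theorem 5 and Remark 6 place the best exponent of $n$ in (1.2) between $1$ and $3/2$; we do not determine it here.
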